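\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
    \newtheorem{theorem}{Theorem}[section]
    \newtheorem{proposition}[theorem]{Proposition}
    \newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
    \newtheorem{definition}[theorem]{Definition}

\newcommand{\ox}{\otimes}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\G}{\mathbb{G}}

\begin{document}
\title{Amenability, the Ore condition, and Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that a cosemisimple Hopf algebra is amenable if and only if it
satisfies the strong rank condition and the length of $V^{\ox n}$ grows at
the rate $\dim V$ for each self-dual comodule $V$. This extends the theorem
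of Bartholdi and Kielak from groups to all discrete quantum groups whose
irreducible corepresentations have dimensions of subexponential growth.
\end{abstract}
\maketitle

\section*{Introduction}

Tamari~\cite{T} used F\o lner sets to produce common multiples: if a group
$G$ is amenable and $kG$ has no zero divisors, then $kG$ is an Ore domain.
The converse remained open until Bartholdi~\cite{Ba} constructed, for each
non-amenable group, an injective module map $(kG)^n \to (kG)^{n-1}$, and
Kielak deduced in an appendix that the Ore condition forces amenability. A
ring admitting no such maps is said to satisfy the strong rank condition.
Kropholler and Lorensen~\cite{KL} carried Bartholdi's argument over to rings
strongly graded by a group whose base ring is a domain.

One half of this story is known for quantum groups. Amenability of fusion
rules was developed by Hiai and Izumi~\cite{HI}, and was related to
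coamenability of compact quantum groups by Banica~\cite{Ban99} and
Kyed~\cite{Ky}. Kyed and Thom~\cite{KT} then adapted Tamari's count.
Amenability of Hopf algebras more generally is the subject of~\cite{Ba26}.
The problem that concerns us is the other half: is a cosemisimple Hopf algebra
amenable when it is an Ore domain, or when it is noetherian? We know of no
result of this kind beyond the setting of group gradings. Bartholdi's proof
reduces to finitely many conditions on the coefficient of a single group
element. That reduction is not available when group elements are replaced by
simple comodules of unbounded dimension.

We give a different argument, which works in every Hopf algebra. It uses the
antipode, to invert the matrix of a comodule, and the principle behind
Reed--Solomon codes~\cite{RS}, that a polynomial of small degree has few
zeros. The outcome is that, under the strong rank condition, the length of
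$V^{\ox n}$ for self-dual $V$ can grow no faster than the multiplicities of
simple comodules $L$ in $V^{\ox n} \ox L$. For group algebras this is a short
proof of Bartholdi's theorem.

The growth rate of the number of summands of $V^{\ox n}$ was studied by
Coulembier, Ostrik, and Tubbenhauer~\cite{COT}, who showed that it is
$\dim V$ for representations of groups. We say that a Hopf algebra obeys the
growth law when the length of $V^{\ox n}$ grows at the rate $\dim V$ for all
its self-dual comodules. Our main theorem says that a cosemisimple Hopf
algebra is amenable exactly when it satisfies both the strong rank condition
and the growth law. The law is automatic when the dimensions of the simple
comodules grow subexponentially, and so the problem is solved for that class,
in every characteristic.

We do not solve the problem without restriction. What remains is precisely to
decide whether the ring-theoretic hypothesis itself implies the growth law,
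and we do not know this.

Section~\ref{sec-lengths} introduces the two growth rates and the support of
an element. Section~\ref{sec-interp} contains the interpolation argument, for
an arbitrary Hopf algebra. In Section~\ref{sec-amen} we recall amenability in
the cosemisimple case and prove the main theorem. Section~\ref{sec-cons}
draws the consequences for Ore domains, noetherian Hopf algebras, and compact
quantum groups. The examples of Section~\ref{sec-eg} show what the method does
and does not detect.

\section{Lengths and supports} \label{sec-lengths}

Let $H$ be a Hopf algebra, with antipode $S$, over an algebraically closed
field $k$. By a \emph{comodule} we mean a non-zero finite-dimensional right
$H$-comodule. We write $I$ for the set of isomorphism classes of simple
comodules, $d(V)$ for the dimension of $V$, $\ell(V)$ for its composition
length, and $[V:L]$ for the multiplicity of $L \in I$ as a composition factor.
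Since the tensor product is exact,
\begin{equation}\label{eq-comp}
    [V \ox W \ox L : L'] = \sum_{Q \in I} [W \ox L : Q]\,[V \ox Q : L'].
\end{equation}

A basis of $V$ determines a matrix $u = u^V$ over $H$, the coaction being
$e_j \mapsto \sum_i e_i \ox u_{ij}$. This matrix is invertible, with inverse
$(Su_{ij})$. The transpose of the inverse is the matrix of the dual comodule
$V^*$, and $(V \ox W)^* \cong W^* \ox V^*$. We call $V$ \emph{self-dual} when
$V^* \cong V$.

We have $\ell(V \ox W) \geq \ell(V)\ell(W)$. By Fekete's lemma we may
therefore put
\[
    \gamma(V) = \lim_{n} \ell(V^{\ox n})^{1/n}
              = \sup_{n \geq 1} \ell(V^{\ox n})^{1/n}.
\]
We also put
\[
    \rho(V) = \sup_{L \in I,\ n \geq 1} [V^{\ox n} \ox L : L]^{1/n}.
\]
Both numbers are at most $d(V)$, and both depend only on the monoidal category
of comodules. It is clear that $\rho(V^{\ox m}) \leq \rho(V)^m$.

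\begin{proposition}\label{prop-perron}
Suppose $F \subseteq I$ is finite and non-empty, $c \geq 0$, and
\[
    \sum_{L \in F} [V \ox L : L'] \geq c \qquad \text{for all } L' \in F.
\]
Then $\rho(V) \geq c$.
\end{proposition}

\begin{proof}
Let $A$ be the $F \times F$ matrix with entries $[V \ox L : L']$. The column
sums of $A^n$ are at least $c^n$, so the spectral radius $r$ of $A$ is at
least $c$. The series $\sum_{n \geq 1} \tr(A^n)t^n$ is the sum of the
functions $\alpha t/(1-\alpha t)$ over the eigenvalues $\alpha$ of $A$, so its
radius of convergence is $1/r$. By~\eqref{eq-comp}, the diagonal entry of
$A^n$ at $L$ is at most $[V^{\ox n} \ox L : L]$. Hence
$\tr(A^n) \leq |F|\,\rho(V)^n$, and $r \leq \rho(V)$.
\end{proof}

Each $h \in H$ generates a finite-dimensional right coideal
$\langle h \rangle$ of $H$. The \emph{support} of $h$, denoted $\supp h$, is
the set of composition factors of $\langle h \rangle$; it is empty only for
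$h = 0$. The support of a column of elements of $H$ is the union of the
supports of its entries.

\begin{proposition}\label{prop-supp}
\begin{enumerate}[{\upshape (i)}]
\item For each $L \in I$, the set $H_L = \{h \in H : L \notin \supp h\}$ is a
linear subspace of $H$.
\item Suppose $a$ is an entry of $u^V$ and $Q \in \supp(ah)$. Then
$[V \ox L : Q] \geq 1$ for some $L \in \supp h$.
\end{enumerate}
\end{proposition}

\begin{proof}
\begin{enumerate}[{\upshape (i)}]
\item The coideal $\langle h + h' \rangle$ is contained in
$\langle h \rangle + \langle h' \rangle$, which is a quotient of
$\langle h \rangle \oplus \langle h' \rangle$.
\item For fixed $i$, the assignment $e_j \mapsto u_{ij}$ is a comodule
morphism $V \to H$. Multiplication $H \ox H \to H$ is also a comodule
morphism. So $ah$ lies in the image of a comodule morphism
$V \ox \langle h \rangle \to H$, and $Q$ is a composition factor of
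$V \ox \langle h \rangle$. \qedhere
\end{enumerate}
\end{proof}

\section{The interpolation map} \label{sec-interp}

A ring $R$ satisfies the \emph{strong rank condition} when there is no
injective right module morphism $R^n \to R^m$ with $n > m$; see~\cite{L}. This
holds when $R$ is non-zero and has finite right uniform dimension. In
particular it holds for non-zero right noetherian rings and for right Ore
domains. A domain which is not right Ore contains non-zero $a$ and $b$ with
$aR \cap bR = 0$, and so contains a copy of $R^2$. Thus, for domains, the
strong rank condition is the right Ore condition.

Let $X$ be a comodule of length $K$, with composition factors
$M_1,\dots,M_K$ listed according to multiplicity. Choose a common multiple $D$
of the dimensions $d(M_i)$. Let $u_i$ be the $D \times D$ block diagonal
matrix consisting of $D/d(M_i)$ copies of $u^{M_i}$. It is invertible, and the
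non-zero entries of its inverse are entries of $u^{M_i^*}$. Choose also
distinct scalars $z_1,\dots,z_K \in k$.

Write $P$ for the right $H$-module of polynomials of degree at most $K/2$, in
a central variable $z$, whose coefficients are columns in $H^D$. The
\emph{interpolation map} of $X$ is the right module morphism
\[
    \Phi_X : P \oplus P \longrightarrow (H^D)^K, \qquad
    \Phi_X(x,w) = \big(w(z_i) - u_i\,x(z_i)\big)_{1 \leq i \leq K}.
\]
Its domain is free of rank $2D(\lfloor K/2 \rfloor + 1)$, and this exceeds the
rank $DK$ of its codomain.

\begin{proposition}\label{prop-kernel}
If $\Phi_X$ is not injective then there are finite non-empty subsets $F$ and
$F'$ of $I$ such that
\begin{enumerate}[{\upshape (i)}]
\item $\sum_{L \in F} [X \ox L : Q] \geq K/2$ for all $Q \in F'$, and
\item $\sum_{Q \in F'} [X^* \ox Q : L] \geq K/2$ for all $L \in F$.
\end{enumerate}
\end{proposition}

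\begin{proof}
Let $(x,w)$ be a non-zero element of the kernel, so that
\[
    w(z_i) = u_i\,x(z_i) \quad \text{and} \quad x(z_i) = u_i^{-1} w(z_i)
    \qquad (1 \leq i \leq K).
\]
If one of $x$ and $w$ were zero then the other would vanish at $K$ points, and
would be zero too. So both are non-zero. Let $F$ be the union of the supports
of the coefficients of $x$, and define $F'$ from $w$ in the same way. These
sets are finite and non-empty. By Proposition~\ref{prop-supp}(i), we have
$\supp x(z_i) \subseteq F$ and $\supp w(z_i) \subseteq F'$ for all $i$.

Take $Q \in F'$. Reducing the coefficients of $w$ modulo $H_Q$ gives a
non-zero polynomial of degree at most $K/2$ with coefficients in the vector
space $(H/H_Q)^D$. It has at most $K/2$ zeros. Hence $Q \in \supp w(z_i)$ for
at least $K/2$ values of $i$. For each such $i$, the equation
$w(z_i) = u_i\,x(z_i)$ and Proposition~\ref{prop-supp} provide an $L \in F$
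with $[M_i \ox L : Q] \geq 1$. Since
\[
    [X \ox L : Q] = \sum_{i=1}^K [M_i \ox L : Q],
\]
we obtain (i).

In the same way, each $L \in F$ belongs to $\supp x(z_i)$ for at least $K/2$
values of $i$. For these, the equation $x(z_i) = u_i^{-1} w(z_i)$ provides a
$Q \in F'$ with $[M_i^* \ox Q : L] \geq 1$. The comodule $X^*$ has a
filtration whose factors are the $M_i^*$, so (ii) follows.
\end{proof}

\begin{corollary}\label{cor-inj}
If $4\rho(X^* \ox X) < \ell(X)^2$ then $\Phi_X$ is injective.
\end{corollary}

\begin{proof}
Suppose $\Phi_X$ is not injective, and take $F$ and $F'$ as in
Proposition~\ref{prop-kernel}. For $L' \in F$, equation~\eqref{eq-comp} gives
\[
    \sum_{L \in F} [X^* \ox X \ox L : L']
    \geq \sum_{Q \in F'} [X^* \ox Q : L'] \sum_{L \in F} [X \ox L : Q]
    \geq \frac{K^2}{4}.
\]
So $\rho(X^* \ox X) \geq K^2/4$ by Proposition~\ref{prop-perron}.
\end{proof}

\begin{theorem}\label{thm-gamma}
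Suppose the Hopf algebra $H$ satisfies the strong rank condition. Then
$\gamma(V) \leq \rho(V)$ for every self-dual comodule $V$.
\end{theorem}

\begin{proof}
Put $X = V^{\ox n}$, so that $X^* \ox X \cong V^{\ox 2n}$. By hypothesis,
$\Phi_X$ is not injective. Corollary~\ref{cor-inj} yields
\[
    \ell(V^{\ox n})^2 \leq 4\rho(V^{\ox 2n}) \leq 4\rho(V)^{2n}.
\]
Now take $2n$-th roots and let $n$ tend to infinity.
\end{proof}

\section{Amenable cosemisimple Hopf algebras} \label{sec-amen}

Throughout this section $H$ is cosemisimple. Then $V^{**} \cong V$ by
Larson's theorem that $S^2$ preserves each simple subcoalgebra~\cite{La}. In
particular $V \oplus V^*$ is self-dual. The adjunctions for duals give
\[
    [V \ox L : Q] = [V^* \ox Q : L] = [Q \ox L^* : V],
\]
where $L,Q \in I$ and, for the last expression, $V$ is simple.

Let $C(V)$ denote the span of the entries of $u^V$. Then $H$ is the direct sum
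of the $C(L)$ for $L \in I$, and $C(L)$ has dimension $d(L)^2$. For finite
$F \subseteq I$ we put
\[
    C(F) = \bigoplus_{L \in F} C(L), \qquad
    \mu(F) = \dim C(F) = \sum_{L \in F} d(L)^2,
\]
and we write $VF$ for the set of simple summands of the comodules $V \ox L$
with $L \in F$. Notice that $C(V)\,C(F) = C(VF)$.

\begin{definition}
The Hopf algebra $H$ is \emph{amenable} when, for each comodule $V$ and each
$\varepsilon > 0$, there is a finite non-empty $F \subseteq I$ with
\[
    \mu(F \cup VF) \leq (1+\varepsilon)\,\mu(F).
\]
It \emph{obeys the growth law} when $\gamma(V) = d(V)$ for every self-dual
comodule $V$.
\end{definition}

For $H = kG$ the first condition is F\o lner's, and the second always holds.
The next result is Tamari's argument, as adapted to quantum groups
in~\cite{KT}.

\begin{proposition}\label{prop-tamari}
If $H$ is amenable then it satisfies the strong rank condition.
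\end{proposition}

\begin{proof}
A right module morphism $H^n \to H^m$ is left multiplication by a matrix, whose
entries lie in $C(V)$ for some $V$. It maps $C(F)^n$ into $C(VF)^m$. If
$n > m$, we can choose $F$ with $m\,\mu(VF) < n\,\mu(F)$, and then this
restriction has a kernel.
\end{proof}

Consider the Hilbert space with orthonormal basis $(\delta_L)_{L \in I}$, and
define
\[
    \lambda(V)\delta_L = \sum_{Q \in I} [V \ox L : Q]\,\delta_Q.
\]
Counting dimensions in $V \ox L$ and in $V^* \ox Q$, we find
\[
    \sum_Q [V \ox L : Q]\,d(Q) = d(V)d(L), \qquad
    \sum_L [V \ox L : Q]\,d(L) = d(V)d(Q).
\]
By the Schur test, $\lambda(V)$ is a bounded operator whose norm, denoted
$\|V\|$, is at most $d(V)$. We have
$\lambda(V \ox W) = \lambda(V)\lambda(W)$ and $\lambda(V^*) = \lambda(V)^*$.

\begin{proposition}\label{prop-sandwich}
For self-dual $V$, we have $\rho(V) \leq \|V\| \leq \gamma(V) \leq d(V)$.
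\end{proposition}

\begin{proof}
The first inequality holds because
$[V^{\ox n} \ox L : L] = \langle \lambda(V)^n \delta_L, \delta_L \rangle$, and
the last has already been noted.

For the middle one, let $M$ and $L$ be simple. If $Q$ is a simple summand of
$M \ox L$ then $M$ is a summand of $Q \ox L^*$, so $d(Q) \geq d(M)/d(L)$. It
follows that $\ell(M \ox L) \leq d(L)^2$. Therefore
\[
    \|\lambda(V)^n \delta_L\| \leq \ell(V^{\ox n} \ox L)
    \leq d(L)^2\,\ell(V^{\ox n}) \leq d(L)^2\,\gamma(V)^n.
\]
The operator $\lambda(V)$ is self-adjoint, and this estimate shows that its
spectral measure at $\delta_L$ is supported in $[-\gamma(V),\gamma(V)]$. The
$\delta_L$ span a dense subspace, so $\|V\| \leq \gamma(V)$.
\end{proof}

We also need Kesten's criterion~\cite{Ke} in the form it takes for fusion
rules~\cite{HI}. We include the standard proof, since conventions for
F\o lner sets vary.

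\begin{proposition}\label{prop-kesten}
The Hopf algebra $H$ is amenable if and only if $\|V\| = d(V)$ for every
self-dual comodule $V$.
\end{proposition}

\begin{proof}
For finite $F$, put $f_F = \sum_{L \in F} d(L)\delta_L$. Then
$\|f_F\|^2 = \mu(F)$ and
\[
    \langle \lambda(V) f_F, f_{F \cup VF} \rangle = d(V)\,\mu(F).
\]
So, if $H$ is amenable, $d(V) \leq \|V\|\sqrt{1+\varepsilon}$ for all
$\varepsilon > 0$.

Suppose $H$ is not amenable. There are then $V$ and $\varepsilon > 0$ with
$\mu(VF \setminus F) \geq \varepsilon\mu(F)$ for all finite $F$. Replacing $V$
by $V \oplus V^*$, we may take $V$ to be self-dual. Write $d = d(V)$ and
\[
    c(L,Q) = [V \ox L : Q]\,d(L)d(Q).
\]
This is symmetric in $L$ and $Q$, and $\sum_Q c(L,Q) = d\cdot d(L)^2$. If
$c(L,Q) \neq 0$ then $d(Q) \leq d \cdot d(L)$, whence $c(L,Q) \geq d(Q)^2/d$.
Consequently
\begin{equation}\label{eq-edge}
    \sum_{L \in F,\ Q \notin F} c(L,Q) \geq \frac{\varepsilon}{d}\,\mu(F).
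\end{equation}
Let $\phi \geq 0$ be a finitely supported function on $I$. Put
$f = \sum_L \phi(L)d(L)\delta_L$, and write $A = \|f\|^2$ and
$B = \langle \lambda(V)f,f \rangle$. Then
\[
    \tfrac12 \sum_{L,Q} c(L,Q)\big(\phi(L) \pm \phi(Q)\big)^2 = dA \pm B.
\]
Apply~\eqref{eq-edge} to the sets $\{L : \phi(L)^2 > t\}$, integrate over
$t > 0$, and use the Cauchy--Schwarz inequality. This gives
\[
    \frac{\varepsilon}{d}A
    \leq \tfrac12 \sum_{L,Q} c(L,Q)\,\big|\phi(L)^2 - \phi(Q)^2\big|
    \leq \sqrt{(dA - B)(dA + B)}.
\]
So $B^2 \leq (d^2 - \varepsilon^2/d^2)A^2$. Since the matrix of $\lambda(V)$
is symmetric with non-negative entries, its norm is the supremum of $B/A$ over
non-zero $f$ of this kind. Hence $\|V\| < d$.
\end{proof}

We can now put the pieces together.

\begin{theorem}\label{thm-main}
Let $H$ be a cosemisimple Hopf algebra.
\begin{enumerate}[{\upshape (i)}]
\item If $H$ satisfies the strong rank condition then $\gamma(V) = \|V\|$ for
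every self-dual comodule $V$.
\item $H$ is amenable if and only if it satisfies the strong rank condition
and obeys the growth law.
\end{enumerate}
\end{theorem}

\begin{proof}
\begin{enumerate}[{\upshape (i)}]
\item Theorem~\ref{thm-gamma} and Proposition~\ref{prop-sandwich} give
$\gamma(V) \leq \rho(V) \leq \|V\| \leq \gamma(V)$.
\item Suppose $H$ is amenable. It satisfies the strong rank condition by
Proposition~\ref{prop-tamari}, and it obeys the growth law by
Propositions~\ref{prop-kesten} and~\ref{prop-sandwich}. Conversely, the two
conditions and part (i) give $\|V\| = \gamma(V) = d(V)$ for self-dual $V$. So
$H$ is amenable by Proposition~\ref{prop-kesten}. \qedhere
\end{enumerate}
\end{proof}

\section{Ore domains and quantum groups} \label{sec-cons}

We say that a cosemisimple Hopf algebra has \emph{subexponential degree} when,
for each comodule $V$, the largest dimension of a simple summand of
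$V^{\ox n}$ is $e^{o(n)}$. This puts no bound on the number of such summands,
so the Hopf algebra itself may grow exponentially.

In fact only the typical summand matters. The numbers
\[
    p_n(L) = \frac{[V^{\ox n} : L]\,d(L)}{d(V)^n}
\]
form a probability distribution on $I$, and we put
\[
    \sigma(V) = \liminf_n \frac1n \sum_{L \in I} p_n(L)\log d(L).
\]

\begin{proposition}\label{prop-degree}
For cosemisimple $H$ we have $\gamma(V) \geq d(V)e^{-\sigma(V)}$. In
particular, if $H$ has subexponential degree then it obeys the growth law.
\end{proposition}

\begin{proof}
By Jensen's inequality,
\[
    \frac{\ell(V^{\ox n})}{d(V)^n} = \sum_L \frac{p_n(L)}{d(L)}
    \geq \exp\Big(-\sum_L p_n(L)\log d(L)\Big).
\]
This proves the first statement. Subexponential degree implies
$\sigma(V) = 0$.
\end{proof}

\begin{corollary}\label{cor-ore}
Suppose $H$ is cosemisimple and obeys the growth law; for example, suppose it
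has subexponential degree.
\begin{enumerate}[{\upshape (i)}]
\item $H$ is amenable if and only if it satisfies the strong rank condition.
\item If $H$ is a domain, then it is right Ore if and only if it is amenable.
\item If $H$ is right noetherian, or just has finite right uniform dimension,
then it is amenable.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) is Theorem~\ref{thm-main}(ii). The others follow from the remarks
which open Section~\ref{sec-interp}.
\end{proof}

Without the growth law we still obtain an estimate. By
Theorem~\ref{thm-main}(i) and Proposition~\ref{prop-degree}, every
cosemisimple Hopf algebra which is right noetherian or a right Ore domain has
\[
    \|V\| \geq d(V)\,e^{-\sigma(V)}
\]
for self-dual $V$. So any failure of amenability in such a Hopf algebra
requires the typical simple summand of $V^{\ox n}$ to have exponentially large
dimension.

Since Theorem~\ref{thm-gamma} does not assume cosemisimplicity, we also have
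the following.

\begin{corollary}
Let $H$ be a Hopf algebra satisfying the strong rank condition. If the
coradical $H_0$ is a Hopf subalgebra and obeys the growth law, then $H_0$ is
amenable.
\end{corollary}

\begin{proof}
The $H_0$-comodules are the semisimple $H$-comodules. So, for an
$H_0$-comodule $V$, the numbers $\gamma(V)$ and $\rho(V)$ are the same whether
computed over $H$ or over $H_0$. For self-dual $V$ we obtain
$d(V) = \gamma(V) \leq \rho(V) \leq \|V\|$, and
Proposition~\ref{prop-kesten} applies to $H_0$.
\end{proof}

Now let $\G$ be a compact quantum group. Its algebra $\Pol(\G)$ of matrix
coefficients is a cosemisimple Hopf algebra over $\mathbb{C}$. We use two
published results. First, $\G$ is coamenable if and only if $\|V\| = d(V)$ for
all self-dual $V$~\cite{Ban99,Ky}; that is, if and only if $\Pol(\G)$ is
amenable. Second, suppose the Haar state is a trace, and write $N$ for the von
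Neumann algebra $L^\infty(\G)$. One calls $N$ \emph{dimension flat} over
$\Pol(\G)$ when
\[
    \dim_N \Tor_p^{\Pol(\G)}(N,Z) = 0
\]
for all $p \geq 1$ and all left $\Pol(\G)$-modules $Z$, where $\dim_N$ is
L\"uck's additive extension of the von Neumann dimension. Kyed~\cite{Ky} proved
that this holds when $\G$ is coamenable. For groups, the converse was
conjectured by L\"uck and is derived from Bartholdi's argument in~\cite{KL}.
The same deduction is now available for quantum groups.

\begin{corollary}
Let $\G$ be a compact quantum group such that $\Pol(\G)$ obeys the growth law.
\begin{enumerate}[{\upshape (i)}]
\item If $\Pol(\G)$ is a domain, then it is Ore if and only if $\G$ is
coamenable.
\item If the Haar state is a trace, then $L^\infty(\G)$ is dimension flat over
$\Pol(\G)$ if and only if $\G$ is coamenable.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $H = \Pol(\G)$. The antipode is an anti-automorphism of $H$, so we need not
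distinguish the left and right forms of the Ore and strong rank conditions.
Part (i) is then Corollary~\ref{cor-ore}(ii).

For (ii), suppose $\G$ is not coamenable. By Corollary~\ref{cor-ore}(i) there
is an exact sequence of left modules
\[
    0 \longrightarrow H^n \longrightarrow H^m \longrightarrow Z
    \longrightarrow 0
\]
with $n > m$. So $\Tor_1^H(N,Z)$ is the kernel of an $N$-linear map
$N^n \to N^m$, and has dimension at least $n - m > 0$. The other implication
is Kyed's theorem.
\end{proof}

\section{Examples} \label{sec-eg}

\subsection{Group algebras}

Let $G$ be a non-amenable group. By Kesten's criterion there is a list
$g_1,\dots,g_K$ of elements of $G$, repetitions allowed, whose sum has norm
less than $K/2$ in the regular representation; the words of a sufficiently
large fixed length in a suitable finite symmetric set will do. Take $X$ to be
the direct sum of the corresponding one-dimensional comodules of $kG$. Then
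$\rho(X^* \ox X) \leq \|X\|^2 < K^2/4$. By Corollary~\ref{cor-inj}, the
equations
\[
    w(z_i) = g_i\,x(z_i) \qquad (1 \leq i \leq K)
\]
have no non-zero solution in polynomials $x,w \in kG[z]$ of degree at most
$K/2$. This recovers Bartholdi's theorem, with an explicit injective matrix.

\subsection{Equivariant gradings}

Suppose a finite group $A$, of order invertible in $k$, acts on a non-amenable
group $G$ by automorphisms. The $A$-equivariant $G$-graded vector spaces form a
semisimple monoidal category whose simple objects have dimension at most $|A|$.
Choose a finite, symmetric, $A$-stable subset $T$ of $G$ whose sum has norm
$r < |T|$ in the regular representation, and let $V = kT$. This object is
self-dual, and the bound on dimensions gives $\gamma(V) = |T|$.

A simple object $L$ is supported on a finite orbit. Counting the walks of
length $n$ between points of that orbit bounds $[V^{\ox n} \ox L : L]$ by a
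constant multiple of $r^n$. These multiplicities are supermultiplicative in $n$
by~\eqref{eq-comp}, so $\rho(V) \leq r < \gamma(V)$. By
Theorem~\ref{thm-gamma}, every Hopf algebra having this monoidal category of
comodules fails the strong rank condition, whatever the fibre functor.

\subsection{Free unitary fusion rules}

Theorem~\ref{thm-main}(i) can apply when the degree is exponential. For the
fusion rules of the free unitary quantum groups~\cite{Ban97}, the simple
comodules $L_x$ are indexed by the words $x$ in two letters $\alpha$ and
$\beta$. The comodule $V = L_\alpha \oplus L_\beta$ is self-dual, and
\[
    V \ox L_x \cong L_{\alpha x} \oplus L_{\beta x} \oplus L_{x'},
\]
where $x'$ is $x$ with its first letter removed, and the last term is absent
when $x$ is empty. So $\lambda(V)$ is the adjacency operator of the rooted
binary tree. The Schur test with weights $2^{-|x|/2}$ gives
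$\|V\| \leq 2\sqrt2$. On the other hand, by the ballot theorem, there are at
least $\frac13\binom{3n}{n}2^{2n}$ walks of length $3n$ starting at the root,
so $\gamma(V) \geq 3$. Hence no cosemisimple Hopf algebra with these fusion
rules satisfies the strong rank condition.

\subsection{The limit of the method}

The Hopf algebra of a generic non-degenerate bilinear form on an
$m$-dimensional space is cosemisimple with the fusion rules of
$\mathrm{SL}_2$~\cite{Bi}. Its fundamental comodule $V$ is self-dual, with
$d(V) = m$ and $\gamma(V) = \|V\| = 2$. For $m \geq 3$ the growth law fails and
the Hopf algebra is not amenable. Theorem~\ref{thm-main}(i) cannot detect
this: its conclusion depends only on the fusion rules, and these are shared by
the noetherian Hopf algebra of functions on $\mathrm{SL}_2$ in characteristic
zero. To remove the growth law from Corollary~\ref{cor-ore} one would need an
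argument that sees the dimensions of the simple comodules as well as their
multiplicities.

\end{document}
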